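\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsp}{\mathfrak{p}^*}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\font\tencyr=wncyr10 at 12pt
\def\sha{\text{\tencyr X}}

\begin{document}

\title{The Tate-Shafarevich group and first descent for elliptic curves
with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider an elliptic curve $E$ over $\Q$, with Mordell-Weil rank
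$g_{E/\Q}$ and Tate-Shafarevich group
$$
\sha(E/\Q)\,=\,\Ker\Big(H^1(\Q,E)\to\prod_v H^1(\Q_v,E)\Big).
$$
Given a prime $p$, we write $t_{E/\Q,p}$ for the number of copies of
$\Q_p/\Z_p$ in $\sha(E/\Q)$. This number is conjectured to be zero, but
for curves of rank at least $2$ little is known even about how fast it
could grow with $p$. When $E$ has complex multiplication, Coates, Liang
and Sujatha \cite[Theorem 1.1]{CLS1} proved that
$t_{E/\Q,p}\leq(1+\epsilon)p-g_{E/\Q}$ at all good ordinary primes beyond
an explicitly computable bound. They apply the product formula to the
algebraic part of a Hecke $L$-value, and relate this value to $\sha$
through a $\fp$-adic $L$-function and the main conjecture proven by Rubin
\cite{Ru1}. In a sequel \cite[Theorem 1.1]{CLS2}, they lowered
$1+\epsilon$ to $1/2+\epsilon$, using in addition Katz's divisibility of
these $L$-values by supersingular primes. As far as we are aware, these
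are the only proofs in the literature, and the second bound is still the
best known (see \cite[\S 1.2]{Ba} for a recent account).

\medskip

The purpose of this note is to show that both results follow from a single
classical descent and Minkowski's bound. No Iwasawa theory, elliptic units
or $L$-values of $E$ are needed.

\begin{thm}\label{t1}
Let $E/\Q$ have complex multiplication, let $\epsilon>0$, and let
$c(E,\epsilon)$ be the number given by formula \eqref{const} below. Then
every good ordinary prime $p\geq c(E,\epsilon)$ satisfies
\begin{equation}\label{main}
t_{E/\Q,p}\,\leq\,(1/2+\epsilon)p-g_{E/\Q}.
\end{equation}
\end{thm}

The reason is as follows. The prime $p$ splits as $\fp\fsp$ in the field
$K$ of complex multiplication. Up to a bounded power of $p$, the order of
the $\fp$-Selmer group is at most the class number of the field
$F=K(E_\fp)$ of $\fp$-division points. Now $F/K$ is abelian of degree less
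than $p$, and its conductor divides a fixed ideal times $\fp$. Hence its
discriminant is at most $p^{(1+o(1))p}$, and its class number is at most
$p^{(1/2+o(1))p}$. We give the details in \S 2, and pass from $K$ to $\Q$
in \S 3. The numerical results of \cite{CLS1}, \cite{CLS2}, and the
statements made there about $L$-functions, are not considered here.

\medskip

Each step taken separately is well known. Descent over $K(E_\fp)$ goes
back to Coates and Wiles \cite{CW} (see also \cite[\S 6]{Ru2}), and
comparisons of Selmer groups with class groups, of the kind in
Lemma~\ref{desc}, can be found for example in \cite{Sa}, \cite{Ce},
\cite{LM}. Ooe and Top \cite{OT} combined descent with an estimate for the
class number in terms of the discriminant, in order to bound Mordell-Weil
ranks. Our only contribution is the observation that, for fixed $E$ and
growing $p$, this method is strong enough to give \eqref{main}.

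\section{$\fp$-descent and class numbers}

Throughout this section, $K\subset\C$ is an imaginary quadratic field with
ring of integers $\cO_K$, and $E$ is an elliptic curve over $K$ with
$\End_K(E)=\cO_K$, the identification being given by the action on
invariant differentials. If $F$ is a number field, then $h_F$ is its class
number, $d_F$ the absolute value of its discriminant, and $G_F$ its
absolute Galois group. We write $N\fa$ for the absolute norm of an ideal
$\fa$, and $\zeta$ for the Riemann zeta function.

Let $p$ be a prime which splits in $K$, say $p\cO_K=\fp\fsp$. We need the
following basic facts about complex multiplication (see \cite[\S 5]{Ru2}
or \cite[Chap.~II]{Si2}). The group $E_p$ of $p$-division points is free
of rank one over $\cO_K/p\cO_K$. Thus we have a decomposition of
$G_K$-modules
\begin{equation}\label{split}
E_p\,=\,E_\fp\oplus E_{\fsp},
\end{equation}
where the summands are the subgroups killed by $\fp$ and by $\fsp$, and
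each has order $p$. Let $\ff$ be the conductor of the Gr\"ossencharacter
$\psi_E$ of $E/K$. A prime $v$ of $K$ divides $\ff$ if and only if $E$ has
bad reduction at $v$. For $v\nmid p\ff$, a Frobenius element at $v$ acts
on $E_p$ as the element $\psi_E(v)$ of $\cO_K$, and
\begin{equation}\label{psi}
\psi_E(v)=\alpha\quad\text{whenever } v=\alpha\cO_K \text{ with }
\alpha\equiv1 \bmod \ff.
\end{equation}
Let $b$ be the number of primes of $K$ dividing $\ff$, and put
$C=d_K\,N\ff$. For $\epsilon>0$, we define
\begin{equation}\label{const}
A\,=\,3^{b+2}\,C^{(1+\epsilon)/2}\,\zeta(1+\epsilon)^2,\qquad
c(E,\epsilon)\,=\,A^{2/\epsilon}.
\end{equation}

The $p$-Selmer group
$$
S(E/K)\,=\,\Ker\Big(H^1(K,E_p)\to\prod_v H^1(K_v,E)\Big)
$$
lies in the usual exact sequence of $\cO_K/p\cO_K$-modules
\begin{equation}\label{kummer}
0\to E(K)/pE(K)\to S(E/K)\to\sha(E/K)[p]\to0.
\end{equation}
Corresponding to \eqref{split}, we have $S(E/K)=S_\fp\oplus S_{\fsp}$,
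with $S_\fp\subset H^1(K,E_\fp)$ and $S_{\fsp}\subset H^1(K,E_{\fsp})$.
Let $n_{E/K}$ be the $\cO_K$-rank of $E(K)$, and $t_\fp$ the $\Z_p$-corank
of the $\fp$-primary part of $\sha(E/K)$. Taking $\fp$-components in
\eqref{kummer} gives
\begin{equation}\label{rank}
n_{E/K}+t_\fp\,\leq\,\dim_{\F_p}S_\fp.
\end{equation}

\begin{thm}\label{tK}
Let $\epsilon>0$. If $p\geq c(E,\epsilon)$ splits in $K$, and $\fp$ is
either prime above $p$, then
$$
\dim_{\F_p}S_\fp\,\leq\,(1/2+\epsilon)p.
$$
In particular, $t_\fp\leq(1/2+\epsilon)p-n_{E/K}$.
\end{thm}

\noindent The last assertion contains \cite[Theorem 2.8]{CLS1} and
\cite[Theorem 3.2]{CLS2}. For the proof, put
$$
F\,=\,K(E_\fp),\qquad m\,=\,[F:K].
$$
As $\Gal(F/K)$ acts faithfully on a group of order $p$, it is cyclic, and
$m$ divides $p-1$.

\begin{lem}\label{desc}
We have $\#S_\fp\leq p^{3(b+2)}\,h_F$.
\end{lem}

\begin{proof}
Let $T$ be the set of primes of $K$ dividing $p\ff$, so that
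$\#T\leq b+2$. Let $S'$ consist of the classes in $S_\fp$ which restrict
to zero over $K_v$ for every $v$ in $T$. The restriction of a Selmer class
to $K_v$ lies in the Kummer image of $E(K_v)/pE(K_v)$. Now $E(K_v)$ has a
subgroup of finite index isomorphic to the ring of integers $\cO_v$ of
$K_v$ \cite[VII.6.3]{Si1}, and $\cO_v=\Z_p$ when $v\mid p$. The snake
lemma therefore gives
$$
\#\big(E(K_v)/pE(K_v)\big)\,=\,\#E(K_v)[p]\cdot\#(\cO_v/p\cO_v)\,\leq\,p^3.
$$
Hence $S'$ has index at most $p^{3(b+2)}$ in $S_\fp$.

Selmer classes are unramified outside $T$ \cite[X.4.4]{Si1}, so the
classes in $S'$ are unramified at every prime of $K$. Since $m$ is prime
to $p$, the restriction map
$$
H^1(K,E_\fp)\,\to\,H^1(F,E_\fp)\,=\,\Hom(G_F,E_\fp)
$$
is injective. It sends each element of $S'$ to a homomorphism which
vanishes on all inertia subgroups. As $F$ has no real places, such a
homomorphism factors through $\Gal(H/F)$, where $H$ is the Hilbert class
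field of $F$. This abelian group has order $h_F$, and $E_\fp$ is cyclic,
whence $\#S'\leq h_F$.
\end{proof}

\begin{lem}\label{disc}
We have $d_F\leq(Cp)^m$.
\end{lem}

\begin{proof}
Let $R$ be the ray class field of $K$ modulo $\ff\fp$. A prime
$v\nmid p\ff$ which splits completely in $R$ has a generator
$\alpha\equiv1\bmod\ff\fp$. By \eqref{psi}, its Frobenius acts on $E_\fp$
as $\alpha$, that is, trivially. Thus $F\subset R$ by the Chebotarev
density theorem, and the conductor $\ff_\chi$ of each of the $m$
characters $\chi$ of $\Gal(F/K)$ divides $\ff\fp$. Since $N\fp=p$, the
conductor-discriminant formula yields
\[
d_F\,=\,d_K^{\,m}\prod_\chi N\ff_\chi\,\leq\,(d_K\cdot N\ff\cdot p)^m.
\qedhere
\]
\end{proof}

The next estimate is classical, and has nothing to do with $E$.

\begin{lem}\label{mink}
For every real $s>1$, we have $h_F\leq d_F^{\,s/2}\,\zeta(s)^{2m}$.
\end{lem}

\begin{proof}
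By Minkowski's theorem, each ideal class of $F$ contains an integral ideal
of norm at most $d_F^{1/2}$. Letting $\fa$ run over the non-zero integral
ideals of $F$, and $w$ over its primes, we deduce that
$$
h_F\,\leq\,\sum_{\fa}\big(d_F^{1/2}/N\fa\big)^{s}
\,=\,d_F^{\,s/2}\prod_w\big(1-(Nw)^{-s}\big)^{-1}.
$$
Above a rational prime $q$ there are at most $[F:\Q]=2m$ primes $w$, each
with $Nw\geq q$. So the product is at most $\zeta(s)^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tK}]
Combine the three lemmas, taking $s=1+\epsilon$. As $m<p$ and
$p^3\leq3^p$, we obtain
$$
\#S_\fp\,\leq\,p^{3(b+2)}\,(Cp)^{(1+\epsilon)p/2}\,\zeta(1+\epsilon)^{2p}
\,\leq\,A^p\,p^{(1+\epsilon)p/2}.
$$
The hypothesis $p\geq c(E,\epsilon)$ says that $A\leq p^{\epsilon/2}$.
Hence $\#S_\fp\leq p^{(1/2+\epsilon)p}$, which is the first assertion. The
second follows from \eqref{rank}.
\end{proof}

\section{Curves defined over $\Q$}

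It remains to deduce Theorem \ref{t1}. Let $E$ be defined over $\Q$, and
suppose that its ring of endomorphisms over $\C$ is the order $\Z+r\cO_K$
of $K$. We first reduce to the case $r=1$. The ideal $r\cO_K$ is preserved
by both automorphisms of this order, so the finite subgroup $W$ of $E$
which it annihilates is stable under $G_\Q$. If $\cL$ is a period lattice
of $E$, then $E/W$ has the period lattice
$\{z\in\C: rz\,\cO_K\subset\cL\}$, which is an $\cO_K$-module. Since
$g_{E/\Q}$, $t_{E/\Q,p}$, $\ff$ and the set of good ordinary primes are
unchanged by a $\Q$-isogeny, we may replace $E$ by $E/W$.

We then have $\End_K(E)=\cO_K$, so that \S 2 applies to $E/K$, and complex
conjugation $\tau$ satisfies
\begin{equation}\label{conj}
\tau(\alpha P)\,=\,\bar\alpha\,\tau(P)\qquad
(\alpha\in\cO_K,\ P\in E(\bar\Q));
\end{equation}
see \cite[II.2.2]{Si2}.

\begin{proof}[Proof of Theorem \ref{t1}]
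Let $p\geq c(E,\epsilon)$ be a good ordinary prime. It is odd, because
$c(E,\epsilon)>C\geq3$. By Deuring's criterion \cite[Chap.~13, \S 4]{La},
a good prime is ordinary exactly when it splits in $K$, and so
$p\cO_K=\fp\fsp$.

Let $S(E/\Q)$ be the $p$-Selmer group of $E$ over $\Q$. As $[K:\Q]=2$ is
prime to $p$, restriction embeds $S(E/\Q)$ in the subgroup of
$S(E/K)=S_\fp\oplus S_{\fsp}$ fixed by $\tau$. By \eqref{conj}, $\tau$
interchanges the two summands, and so a fixed element is determined by its
component in $S_\fp$. The analogue of \eqref{kummer} over $\Q$ and
Theorem~\ref{tK} now give
\[
g_{E/\Q}+t_{E/\Q,p}\,\leq\,\dim_{\F_p}S(E/\Q)\,\leq\,\dim_{\F_p}S_\fp
\,\leq\,(1/2+\epsilon)p. \qedhere
\]
\end{proof}

We close by noting where the ordinary hypothesis matters. It provides the
submodule $E_\fp$ of order $p$, and with it a field $F$ of degree less
than $p$ over $K$. At a large supersingular prime, one would have to work
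with $K(E_p)$, of degree $p^2-1$ over $K$, and the argument then gives no
bound which is linear in $p$.

\end{document}
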